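\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\title{Local rigidity and generic symmetry breaking\\ for overdetermined torsion problems\\ driven by anisotropic stable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the parallel surface problem and Serrin's problem for the torsion function of a symmetric stable operator, with no invariance under rotations or reflections. For every nondegenerate spectral measure we prove that balls are the only nearly round solutions of the parallel surface problem, with an optimal linear stability estimate. The same holds for Serrin's problem when the kernel is measurable and comparable to that of the fractional Laplacian. Near the fractional Laplacian, rigidity for parallel surfaces is global among sets of controlled diameter. Without such a control it fails: for an open and dense set of smooth positive kernels we construct a solution with two components. The proofs do not use moving planes. They rest on the fact that the linearized problem is triangular on polynomials, with a diagonal that does not depend on the operator.
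\end{abstract}

\section{Introduction}

Let $n\ge2$, $s\in(0,1)$ and $\Sp:=\partial B_1$. This paper deals with overdetermined problems for the generators of symmetric stable processes, namely
\begin{equation}\label{L}
Lu(x):=\int_{\Sp}L_\theta u(x)\,d\mu(\theta),\qquad
L_\theta u(x):=\kappa_s\,P.V.\int_{\R}\frac{u(x)-u(x+t\theta)}{|t|^{1+2s}}\,dt .
\end{equation}
The spectral measure $\mu$ is an even probability measure such that, for some $\lambda>0$,
\begin{equation}\label{ell}
\int_{\Sp}|\xi\cdot\theta|^{2s}\,d\mu(\theta)\ge\lambda\quad\text{for every }\xi\in\Sp .
\end{equation}
When $d\mu=a\,d\theta$, the kernel of $L$ is $2\kappa_s\,a(\hat y)|y|^{-n-2s}$, where $\hat y:=y/|y|$. The constant density, denoted by $\bar a$, gives a multiple of $(-\Delta)^s$. Singular operators such as $\sum_i(-\partial_{ii})^s$ are also included, up to a factor.

Given a bounded open set $G$ and $R>0$, let $\Omega:=G+B_R$ and let $u$ be the weak solution of
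\begin{equation}\label{tor}
\begin{cases}Lu=1&\text{in }\Omega,\\ u=0&\text{in }\R^n\setminus\Omega.\end{cases}
\end{equation}
Thus $u$ is the mean exit time of the process from $\Omega$. The \emph{parallel surface problem} asks for which sets one has
\begin{equation}\label{par}
u=c\quad\text{on }\partial G .
\end{equation}
Its formal limit as $R\to0$ is \emph{Serrin's problem}, where \eqref{par} is replaced by
\begin{equation}\label{ser}
u/d^s=c\quad\text{on }\partial\Omega,\qquad d:=\mathrm{dist}(\cdot,\partial\Omega).
\end{equation}

For second order equations these problems go back to \cite{Ser71} and to \cite{MS10,Sha12,CMS16}. For the fractional Laplacian, Fall and Jarohs \cite{FJ15} proved that \eqref{ser} characterizes balls. Ciraolo, Dipierro, Poggesi, Pollastro and Valdinoci \cite{CDPPV23} proved the same for \eqref{par}, among all bounded $C^1$ sets $G$, connected or not. Setting
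\[
\rho(\Omega):=\inf\{t_2-t_1 : B_{t_1}(p)\subset\Omega\subset B_{t_2}(p)\text{ for some }p\},\qquad
[u]_{\partial G}:=\sup_{x\ne y\in\partial G}\frac{|u(x)-u(y)|}{|x-y|},
\]
they also showed that, if $\partial\Omega$ is $C^2$,
\begin{equation}\label{old}
\rho(\Omega)\le C_*\,[u]_{\partial G}^{1/(s+2)},
\end{equation}
where $C_*$ is an explicit, locally bounded function of $n$, $s$, $R$ and $\diam\Omega$. Further H\"older estimates are in \cite{DPTV24,DPTV26}, and \cite{DPTV24} asks whether the optimal exponent in \eqref{old} is $1$. Other kernels and exterior parallel surfaces are treated in \cite{BJ20,GSW25,Akb26}.

All these nonlocal results require a radial kernel, because the method of moving planes needs the reflection of a solution to be a solution. The question itself does not require it. We choose $\kappa_s$ so that $L_\theta(1-|x|^2)_+^s=1$ in $B_1$. One constant serves for all $\theta$, since the restriction of this function to a line is the one-dimensional torsion function of the chord. Hence, as is well known (see \cite{Ros16}),
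\[
\psi:=w_+^s,\qquad w(x):=1-|x|^2,
\]
is the torsion function of $B_1$ for \emph{every} $\mu$, and balls satisfy \eqref{par} and \eqref{ser} for every stable operator. We ask whether they are still the only solutions.

For local equations without rotational invariance, uniqueness is known for topological disks in the plane, by an index argument \cite{Mir18}. It is also known for the Finsler Laplacian with its own norm in the boundary condition, by integral identities \cite{CS09}. We are not aware of an earlier result for anisotropic nonlocal operators.

Our first result says that the answer is positive near the ball, for all spectral measures and with no regularity assumption on $G$. By scaling, we take the reference ball for $\Omega$ to be $B_1$.

\begin{theorem}\label{T1}
Let $\mu$ satisfy \eqref{ell}, let $R\in[\lambda,1-\lambda]$ and $r:=1-R$. There are $\eps_0,C>0$, depending only on $n$, $s$, $\lambda$, with the following property. If $G$ is open, $B_{r-\eps_0}\subset G\subset B_{r+\eps_0}$, and $u$ solves \eqref{tor} in $\Omega=G+B_R$, then
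\begin{equation}\label{stab}
C^{-1}\osc_{\partial G}u\le\rho(G)\le C\osc_{\partial G}u .
\end{equation}
In particular, \eqref{par} holds if and only if $G$ is a ball.
\end{theorem}

Note that $\rho(\Omega)\le\rho(G)$, and that the first inequality in \eqref{stab} shows that the second is optimal. The counterpart for Serrin's problem is the following.

\begin{theorem}\label{T2}
Let $d\mu=a\,d\theta$ with $a$ measurable and $\lambda\le a\le1/\lambda$. There are $\eps_0,C>0$, depending only on $n$, $s$, $\lambda$, such that if $\Omega$ is of class $C^2$, $B_{1-\eps_0}\subset\Omega\subset B_{1+\eps_0}$, and $u$ solves \eqref{tor}, then
\[
\rho(\Omega)\le C\osc_{\partial\Omega}\frac{u}{d^s}.
\]
\end{theorem}

Here the regularity of $\Omega$ is only qualitative: the constants do not depend on it.

For the global results we fix, once and for all, an exponent $\alpha$ with $\max\{0,1-2s\}<\alpha<1$. Near the fractional Laplacian, closeness to a ball can be replaced by a bound on the diameter.

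\begin{theorem}\label{T3}
For every $\Lambda>1$ there are $\delta,C>0$, depending only on $n$, $s$, $\alpha$, $\Lambda$, with the following property. Let $\|a-\bar a\|_{C^\alpha(\Sp)}\le\delta$, let $\partial G$ be of class $C^1$, let $\Omega=G+B_R$ be of class $C^2$, and assume that $R/\Lambda\le\diam G\le\Lambda R$. Then the solution of \eqref{tor} satisfies
\[
\rho(\Omega)\le\rho(G)\le C\,R^{2-2s}\,[u]_{\partial G}.
\]
\end{theorem}

For $a=\bar a$ this raises the exponent in \eqref{old} to $1$. One might expect the upper bound on the diameter to be an artifact of the proof. It is not: without it, the symmetry theorem of \cite{CDPPV23} is false for most stable operators. Let $\cK$ be the set of smooth, positive, even probability densities on $\Sp$, with the $C^\alpha$ distance.

\begin{theorem}\label{T4}
Let $R\in(0,1)$. There is an open and dense subset of $\cK$ such that, for every $a$ in it, there exists a bounded open set $G$ with $C^1$ boundary for which $\Omega=G+B_R$ has exactly two connected components and the solution of \eqref{tor} satisfies \eqref{par}.
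\end{theorem}

In particular, the fractional Laplacian is a limit of operators for which symmetry fails. The kernels in Theorem~\ref{T4} are strictly positive, so the two components do interact. We stress that our examples are disconnected. We do not decide whether a connected solution far from a ball can exist; see Section~\ref{S7}.

Let us describe the method. In general the linearization at the ball is not diagonalized by spherical harmonics. However, it preserves the degree of polynomials, and it acts on the leading part of a polynomial of degree $k$ as multiplication by $r^{k-1}$, whatever $\mu$ is. Hence translations are the only neutral directions, and this leads to Theorems~\ref{T1}--\ref{T3}. The entries off the diagonal do depend on $\mu$. They allow the transversal influence of a distant ball to produce a longitudinal displacement, and this leads to Theorem~\ref{T4}.

That weighted polynomials are mapped to polynomials is classical for the fractional Laplacian in balls and ellipsoids \cite{Dyd12,DKK17,AJS21}, and has an antecedent in anisotropic contact mechanics \cite{Wil67}. Our passage to the linearized problem follows the philosophy of De Silva \cite{DS11}, used for nonlocal free boundaries in \cite{RW24}. The oscillation lemma adapts the argument of Silvestre \cite{Sil06}.

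\medskip

The paper is organized as follows. Section~\ref{S2} constructs barriers that work for all spectral measures at once, and Section~\ref{S3} studies the linearized problem. Theorems~\ref{T1} and~\ref{T3} are proved in Section~\ref{S4}, Theorem~\ref{T2} in Section~\ref{S5}, and Theorem~\ref{T4} in Section~\ref{S6}. Section~\ref{S7} contains an extension and some open questions, and Appendix~\ref{SA} collects elementary geometric facts.

\section{Barriers built on chords}\label{S2}

Weak solutions of \eqref{tor} are sought among the functions of $H^s(\R^n)$ that vanish outside $\Omega$, and we use the weak comparison principle freely. We need three facts from \cite[Theorems 1.1 and 1.2, and the comments between them]{RS16}.
\begin{itemize}
\item[(R1)] If $v$ is bounded and $Lv=f$ in $B_1$, then $\|v\|_{C^s(B_{1/2})}\le C(\|v\|_{L^\infty(\R^n)}+\|f\|_{L^\infty(B_1)})$, with $C=C(n,s,\lambda)$.
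\item[(R2)] If moreover $d\mu=a\,d\theta$ with $a\in C^\alpha$, then $\|v\|_{C^{1,\beta}(B_{1/2})}\le C(\|v\|_{L^\infty(\R^n)}+\|f\|_{C^\alpha(B_1)})$ for some $\beta=\beta(s,\alpha)>0$, with $C$ depending also on $\alpha$ and $\|a\|_{C^\alpha}$.
\item[(R3)] If $\Omega$ is of class $C^2$ and $u$ solves \eqref{tor}, then $u\in C(\R^n)$ and $u/d^s\in C(\overline\Omega)$.
\end{itemize}
In the rest of this section $\mu$ may be any even probability measure, even a degenerate one.

\subsection{One-dimensional identities}

Let $\cD$ be the operator $L_\theta$ in dimension one. For an interval $I=(t_-,t_+)$ put $\omega(t):=(t-t_-)(t_+-t)$ and
\[
T_IF:=\cD(\omega^sF)\quad\text{in }I,
\]
where powers of $\omega$ are extended by zero outside $I$. This definition is invariant under affine changes of variable. For $I=(-1,1)$, the Gegenbauer polynomial $C_k^{(s+1/2)}$ is an eigenfunction of $T_I$ with eigenvalue $(1+2s)\cdots(k+2s)/k!$; see \cite{Dyd12,DKK17}. Consequently, for $I=(-b,b)$,
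\begin{equation}\label{poly1}
T_I\,t^k\ \text{ is a linear combination of the monomials }b^{2i}t^{k-2i},\quad 0\le 2i\le k,
\end{equation}
with coefficients depending only on $s$, $k$, $i$. In low degree,
\begin{equation}\label{low}
\begin{gathered}
T_I1=1,\qquad T_It=(1+2s)t,\qquad T_I(t^2+sb^2)=(1+s)(1+2s)t^2,\\
T_I(t^3+sb^2t)=\tfrac13(1+s)(1+2s)(3+2s)t^3 .
\end{gathered}
\end{equation}
Subtracting from $F\in C^2(\overline I)$ its tangent line at $t$, we get
\begin{equation}\label{TF}
T_IF(t)=F(t)+s(2t-t_--t_+)F'(t)-\kappa_s\int_I\frac{F(\tau)-F(t)-F'(t)(\tau-t)}{|\tau-t|^{1+2s}}\,\omega^s(\tau)\,d\tau .
\end{equation}
Hence $|T_IF|\le C\|F\|_{C^2(\overline I)}$ when $|I|\le4$. By dominated convergence, the right-hand side of \eqref{TF} is jointly continuous in $F\in C^2$ and in $t_-\le t\le t_+$, including the case $t_-=t_+$. Finally, differentiating $\cD\omega^s=1$ with respect to $t_\pm$ gives
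\begin{equation}\label{large}
\cD(\omega^{s-1}F)=0\ \text{ in }I\quad\text{for every affine }F .
\end{equation}

\subsection{The linearized operator}

Let $q\in C^\infty(\R^n)$, $x\in\overline{B_1}$ and $\theta\in\Sp$. Write $x=y+t\theta$ with $y\perp\theta$. The chord of $B_1$ through $x$ in direction $\theta$ corresponds to $I=(-b,b)$, where $b^2=1-|y|^2$. Denoting by $q[\cdot,\cdot,\cdot]$ the second divided difference of $\tau\mapsto q(y+\tau\theta)$, we set
\[
\cA_\theta q(x):=-T_I\big(q[-b,b,\cdot]\big)(t),\qquad \cA q:=\int_\Sp\cA_\theta q\,d\mu(\theta).
\]
A second divided difference is an average of second derivatives. So \eqref{TF} shows that $\cA_\theta q(x)$ is continuous on $\overline{B_1}\times\Sp$. Clearly $\cA$ vanishes on affine functions, and
\begin{equation}\label{Awp}
\cA(wp)=L(\psi p)\ \text{ in }B_1\text{ for smooth }p;\qquad\text{in particular }\cA w=1 .
\end{equation}
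On the chord, $q+\omega\,q[-b,b,\cdot]$ is affine. By \eqref{large} we thus have $\cA_\theta q=\cD(\omega^{s-1}q)$, and we may subtract the tangent line of $q$. For $x\in B_1$ this gives
\begin{equation}\label{Aint}
\cA_\theta q(x)=\kappa_s\int_{\{x+t\theta\in B_1\}}\frac{q(x)+t\,\partial_\theta q(x)-q(x+t\theta)}{|t|^{1+2s}}\,w^{s-1}(x+t\theta)\,dt .
\end{equation}

For small $\eps>0$, the set $U_{\eps q}:=\{x\in B_2:w+2\eps q>0\}$ is smooth and convex. Our barrier is
\[
\Psi_{\eps q}:=(w+2\eps q)^s\ \text{ in }U_{\eps q},\qquad\Psi_{\eps q}:=0\ \text{ elsewhere}.
\]
It belongs to $H^s(\R^n)$. The point of the next lemma is that the expansion is uniform up to the boundary.

\begin{lemma}\label{barrier}
Let $\eps_j\to0^+$, let $q_j\to q$ in $C^4(\overline{B_2})$, and let $\mu_j\to\mu$ weakly, with associated operators $L_j$. If $x_j\in U_{\eps_jq_j}$ and $x_j\to x\in\overline{B_1}$, then
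\[
L_j\Psi_{\eps_jq_j}(x_j)=1+2s\,\eps_j\big(\cA q(x)+o(1)\big).
\]
\end{lemma}

\begin{proof}
Take $\theta_j\to\theta$ and write $x_j=y_j+t_j\theta_j$ with $y_j\perp\theta_j$. Let $I_j=(t_-,t_+)$ be the corresponding chord of $U_{\eps_jq_j}$. Since $w+2\eps_jq_j$ vanishes at both ends, we have $t_-+t_+=O(\eps_j)$ and $t_\pm^2=1-|y_j|^2+O(\eps_j)$. So $I_j$ converges to the (possibly degenerate) chord of $B_1$ through $x$ in direction $\theta$. On $I_j$,
\[
w+2\eps_jq_j=\omega\,\big(1-2\eps_j\,q_j[t_-,t_+,\cdot]\big),
\]
and $q_j[t_-,t_+,\cdot]$ is bounded in $C^2$. By \eqref{TF},
\begin{align*}
L_{\theta_j}\Psi_{\eps_jq_j}(x_j)&=1-2s\,\eps_j\,T_{I_j}\big(q_j[t_-,t_+,\cdot]\big)(t_j)+O(\eps_j^2)\\
&=1+2s\,\eps_j\big(\cA_\theta q(x)+o(1)\big).
\end{align*}
As the sequence $\theta_j$ was arbitrary, the expansion is uniform in $\theta$, and we can integrate it.
\end{proof}

\begin{lemma}\label{dirichlet}
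Given polynomials $\phi$ and $f$, there is a unique polynomial $q$ with $\cA q=f$ in $B_1$ and $q=\phi$ on $\Sp$. Moreover $\deg q\le\max\{\deg\phi,\deg f+2\}$, and
\begin{equation}\label{mp}
\max_{\overline{B_1}}q\le\max_\Sp\phi+\max_{\overline{B_1}}f_+ .
\end{equation}
\end{lemma}

\begin{proof}
The divided difference of $\tau^k$ at $-b,b,t$ is $\sum_i b^{2i}t^{k-2-2i}$. Since $b^2=1-|y|^2$, \eqref{poly1} shows that $\cA_\theta$ maps polynomials to polynomials and lowers the degree by at least two. The same is then true of $\cA$.

So $p\mapsto\cA(wp)$ maps the polynomials of degree at most $k$ into themselves. This map is injective: if $p\ne0$, then $\psi p$ has a positive maximum or a negative minimum, and there $L(\psi p)\neq 0$. Hence it is bijective. The polynomials that agree with $\phi$ on $\Sp$ are those of the form $\phi+wp$, so existence, uniqueness and the bound on the degree follow.

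If $m>\max f_+$, then $\cA(q-mw)<0$. By \eqref{Aint}, $q-mw$ cannot attain its maximum over $\overline{B_1}$ in $B_1$. This gives \eqref{mp}.
\end{proof}

We write $q=\cH\phi+\cG f$. By \eqref{mp} and density, $\cH$ and $\cG$ extend to bounded operators
\[
\cH:C(\Sp)\to C(\overline{B_1}),\qquad\cG:C(\overline{B_1})\to C(\overline{B_1}).
\]
Both commute with $x\mapsto-x$.

\section{The linearized problem}\label{S3}

From now on \eqref{ell} is in force. For a positive function $h$ on $\Sp$ we put
\[
E(h):=\{t\theta:\ \theta\in\Sp,\ 0\le t<h(\theta)\}.
\]
Given $\eps_j\to0^+$, we say that a sequence of sets $A_j$ \emph{has profile} $\phi\in C(\Sp)$ \emph{at radius} $r_j$ if, for every $\delta>0$ and all large $j$,
\[
E\big(r_j+\eps_j(\phi-\delta)\big)\subset A_j\subset E\big(r_j+\eps_j(\phi+\delta)\big).
\]
To functions $u_j\ge0$ we associate
\begin{equation}\label{qj}
q_j:=\frac{u_j^{1/s}-w}{2\eps_j}.
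\end{equation}

\begin{proposition}\label{lin}
Let $\mu_j\to\mu$ weakly, and let $\Omega_j$ be open sets with profile $\phi$ at radius $1$. Let $L_ju_j=1+2s\eps_jf_j$ in $\Omega_j$ and $u_j=0$ outside, where $\|f_j-f\|_{L^\infty(\Omega_j)}\to0$ for some $f\in C(\R^n)$. Then $q_j\to\cH\phi+\cG f$ locally uniformly in $B_1$.
\end{proposition}

\begin{proof}
Fix $\delta>0$ and polynomials $\tilde\phi$, $\tilde f$ with $|\tilde\phi-\phi|\le\delta$ on $\Sp$ and $|\tilde f-f|\le\delta$ in $\overline{B_1}$. Let $q^\pm:=\cH(\tilde\phi\pm2\delta)+\cG(\tilde f\pm2\delta)$. The sets $U_{\eps_jq^\pm}$ have profile $\tilde\phi\pm2\delta$. Hence $U_{\eps_jq^-}\subset\Omega_j\subset U_{\eps_jq^+}$ for large $j$.

By Lemma~\ref{barrier}, for large $j$ we have $L_j\Psi_{\eps_jq^-}\le L_ju_j$ in $U_{\eps_jq^-}$ and $L_ju_j\le L_j\Psi_{\eps_jq^+}$ in $\Omega_j$. By comparison, $\Psi_{\eps_jq^-}\le u_j\le\Psi_{\eps_jq^+}$. So $q^-\le q_j\le q^+$ on any given compact subset of $B_1$, for large $j$. Since $q^\pm$ differ from $\cH\phi+\cG f$ by at most $6\delta$, the claim follows.
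\end{proof}

\begin{lemma}\label{cpt}
Let $t\in(0,1)$ and let $\eps$ be small in terms of $t$. Assume that $B_{1-\eps}\subset\Omega\subset B_{1+\eps}$, that $|Lu-1|\le\eps$ in $\Omega$ and that $u=0$ outside $\Omega$. Then $\|u-\psi\|_{L^\infty(\R^n)}\le C\eps^s$ and
\[
\|u-\psi\|_{C^s(B_t)}\le C\eps,\qquad C=C(n,s,\lambda,t).
\]
If also $a\in C^\alpha$ and $\|Lu-1\|_{C^\alpha(\Omega)}\le\eps$, then $\|u-\psi\|_{C^{1,\beta}(B_t)}\le C\eps$, with $C$ depending also on $\alpha$ and $\|a\|_{C^\alpha}$.
\end{lemma}

\begin{proof}
By comparison, $u$ lies between the two functions $(1\pm\eps)\big((1\pm\eps)^2-|x|^2\big)_+^s$. This gives the first estimate. Since $|(w+h)_+^s-w_+^s|\le|h||w|^{s-1}$, it also gives $|v|\le C\eps|w|^{s-1}\mathbf 1_{B_2}$ for $v:=u-\psi$.

Take $t<t_1<t_2<1$ and a cutoff $\chi\in C_c^\infty(B_1)$ equal to $1$ in $B_{t_2}$. Then $|\chi v|\le C\eps$. A line that meets $B_{t_1}$ crosses $\Sp$ at an angle bounded away from zero, so the integral of $|v|$ along it is at most $C\eps$. Therefore $|L((1-\chi)v)|\le C\eps$ in $B_{t_1}$. If $a\in C^\alpha$, the same bound holds in $C^\alpha(B_{t_1})$, because $\|v\|_{L^1}\le C\eps$. We conclude by applying (R1) and (R2) to $\chi v$.
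\end{proof}

Let $V_k\subset C(\Sp)$ be the space of restrictions of polynomials of degree at most $k$, with $V_{-1}:=\{0\}$. Let $X\subset V_1$ be the $n$-dimensional space of linear functions.

\begin{lemma}\label{fred}
Let $K$ be a compact operator on $C(\Sp)$ that is the identity on $X$. Suppose that $(K-c_k)V_k\subset V_{k-1}$ for all $k\ge0$, where $c_k=1$ if and only if $k=1$. Then
\[
\ker(I-K)=X\qquad\text{and}\qquad C(\Sp)=X\oplus\mathrm{ran}(I-K).
\]
\end{lemma}

\begin{proof}
On $V_k$, $k\ge1$, the eigenvalue $1$ has algebraic multiplicity $\dim V_1/V_0=n$. Hence $V_k=X\oplus(I-K)V_k$. The space $X+\mathrm{ran}(I-K)$ is therefore dense, and it is closed because $K$ is compact. Thus $\mathrm{ran}(I-K)$ has codimension at most $n$. By the Fredholm alternative, this codimension equals $\dim\ker(I-K)$, which is at least $n$. Both claims follow.
\end{proof}

For $r\in(0,1)$, the displacement of the level surface near $\partial B_r$ is described by the operator
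\[
P\phi(\theta):=r^{-1}\,\cH\phi(r\theta).
\]

\begin{proposition}\label{spec}
The operator $P$ satisfies the assumptions of Lemma~\ref{fred}, with $c_k=r^{k-1}$. In particular, if $\phi-P\phi$ is constant, then $\phi$ is affine.
\end{proposition}

\begin{proof}
Proposition~\ref{lin} and Lemma~\ref{cpt}, applied to the torsion functions of $E(1+\eps_j\phi)$, give $\|P\phi\|_{C^s}\le C\|\phi\|_{L^\infty}$. So $P$ is compact. It is the identity on $X$ because $\cA$ vanishes on linear functions.

If $\phi\in V_k$, then Lemma~\ref{dirichlet} gives $\cH\phi=h_0+\dots+h_k$, with $h_i$ homogeneous of degree $i$. Hence
\[
P\phi-r^{k-1}\phi=\sum_{i<k}(r^{i-1}-r^{k-1})h_i\in V_{k-1}.
\]
The last claim follows from Lemma~\ref{fred}, since $(I-P)1=1-1/r\ne0$.
\end{proof}

\section{Stability results for parallel surfaces}\label{S4}

\begin{proof}[Proof of Theorem~\ref{T1}]
The infimum defining $\rho(G)$ is attained. After a translation and a dilation close to the identity, which slightly changes $r$ and $R$, we may assume that
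\[
B_{r-\eps}\subset G\subset B_{r+\eps},\qquad r+R=1,\qquad 2\eps=\rho(G).
\]
Then $B_{1-\eps}\subset\Omega\subset B_{1+\eps}$, and the first inequality in \eqref{stab} follows from Lemma~\ref{cpt}.

Suppose that the second fails for every choice of $\eps_0$ and $C$. Then there are $\mu_j$, $r_j$, $G_j$, $u_j$, normalized as above, with $\eps_j\to0^+$ and $\osc_{\partial G_j}u_j=o(\eps_j)$. Along a subsequence, $\mu_j\to\mu$ with $\mu$ satisfying \eqref{ell}, and $r_j\to r\in(0,1)$. By Lemma~\ref{cpt}, we may also assume that the functions \eqref{qj} converge locally uniformly in $B_1$ to a continuous function $q$.

The function $u_j^{1/s}=1-|x|^2+2\eps_jq_j$ has oscillation $o(\eps_j)$ on $\partial G_j$, where $\big||x|-r_j\big|\le\eps_j$. So, along a further subsequence, there is a constant $c$ such that
\[
|x|=r_j+\eps_j\big(\phi(\hat x)+o(1)\big)\ \text{ uniformly on }\partial G_j,\qquad\phi(\theta):=r^{-1}q(r\theta)+c .
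\]
As $G_j$ is bounded and contains the origin, it has profile $\phi$ at radius $r_j$. By Lemma~\ref{geo}(i), $\Omega_j$ has profile $\phi$ at radius $1$. Proposition~\ref{lin} gives $q=\cH\phi$, that is, $\phi-P\phi=c$. By Proposition~\ref{spec}, $\phi$ is affine. Then Lemma~\ref{geo}(ii) gives $\rho(G_j)=o(\eps_j)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We scale so that $\diam\Omega=\diam G+2R=2$. Then $R$ ranges in a compact subset of $(0,1)$. If the claim fails, there are $a_j\to\bar a$ in $C^\alpha$, $R_j\to R\in(0,1)$ and admissible sets $G_j$ with $\rho(G_j)>j\,[u_j]_{\partial G_j}$. In particular $[u_j]_{\partial G_j}\to0$.

Let $v_j$ be the torsion function of $\Omega_j$ for the density $\bar a$. Testing both equations with $u_j-v_j$ gives
\[
\|u_j-v_j\|_{H^s}\le C\|a_j-\bar a\|_{L^\infty}\to0 .
\]
By (R2), $u_j$ and $v_j$ are uniformly bounded in $C^{1,\beta}(B_{R/2}(x))$ for $x\in\overline{G_j}$. By interpolation, $u_j-v_j\to0$ in $C^1$, uniformly on these balls. Thus $[v_j]_{\partial G_j}\to0$, and \eqref{old} gives $\rho(\Omega_j)\to0$.

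After a translation, $B_{1-o(1)}\subset\Omega_j\subset B_{1+o(1)}$, and $u_j\to\psi$ in $C^1_{\rm loc}(B_1)$ by Lemma~\ref{cpt}. Moreover $\max_{\partial G_j}|x|\to r:=1-R$. Since $\osc_{\partial G_j}u_j\to0$, the whole of $\partial G_j$ lies within distance $o(1)$ of $\partial B_r$.

If $0\notin G_j$, a ray from the origin through a point of $G_j$ meets $\partial G_j$ at two distinct points. The difference quotient of $u_j$ at these points is bounded away from zero, which is impossible for large $j$. Hence $B_{r-o(1)}\subset G_j\subset B_{r+o(1)}$. Theorem~\ref{T1} now gives $\rho(G_j)\le C[u_j]_{\partial G_j}$, a contradiction.
\end{proof}

\section{Boundary oscillation and Serrin's problem}\label{S5}

In this section $\lambda\le a\le1/\lambda$. Condition \eqref{ser} is imposed on $\partial\Omega$, so we need compactness up to the boundary. We obtain it after passing to the limit.

By \eqref{Aint}, for $\zeta\in C^\infty(\R^n)$ and $x\in B_1$,
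\begin{equation}\label{Aker}
\cA\zeta(x)=2\kappa_s\int_{B_1}\frac{\zeta(x)+\nabla\zeta(x)\cdot(y-x)-\zeta(y)}{|y-x|^{n+2s}}\;a(\widehat{y-x})\,w^{s-1}(y)\,dy .
\end{equation}
Since $\int_{B_t(x)\cap B_1}w^{s-1}\le Ct^{n+s-1}$, a dyadic decomposition gives, for every $\sigma>0$,
\begin{equation}\label{Abd}
|\cA\zeta|\le C\sigma^{-1-s}\big(\sigma\|\nabla\zeta\|_{L^\infty}+\sigma^2\|D^2\zeta\|_{L^\infty}\big).
\end{equation}
By continuity, \eqref{Abd} holds in $\overline{B_1}$. On $\Sp$ we write $\partial_\nu:=x\cdot\nabla$. We say that $\zeta\in C^\infty(\R^n)$ \emph{touches $v$ from below} at $x_0$ if $\zeta\le v$ in all of $\overline{B_1}$, with equality at $x_0$.

\begin{lemma}\label{holder}
Let $q_*\le q^*$ be respectively lower and upper semicontinuous in $\overline{B_1}$, equal in $B_1$, and bounded by $M$ in absolute value. Assume that, whenever $\zeta$ touches $q_*$ or $-q^*$ from below at $x_0$,
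\begin{equation}\label{alt}
\text{either}\quad\cA\zeta(x_0)\ge0,\qquad\text{or}\quad x_0\in\Sp\ \text{ and }\ \partial_\nu\zeta(x_0)\ge-M .
\end{equation}
Then $q_*=q^*$ in $\overline{B_1}$, and $\|q_*\|_{C^\gamma(\Sp)}\le CM$, where $C,\gamma>0$ depend only on $n$, $s$, $\lambda$.
\end{lemma}

\begin{proof}
Fix $z\in\Sp$. For a small $\eta\in(0,1/2)$ to be chosen, let $O_k:=M\eta^{-1}(1-\eta)^k$. It is enough to find nested intervals $[m_k,m_k+O_k]$, $k\in\mathbb Z$, that contain the values of $q_*$ and $q^*$ in $\overline{B_1}\cap B_{4^{-k}}(z)$. For $k\le0$ we take $m_k=-O_k/2$.

Suppose that the intervals have been found up to some $k\ge0$. Put $\sigma:=4^{-k}$, $y:=(x-z)/\sigma$, and $B':=B_{\sigma/8}\big((1-\tfrac34\sigma)z\big)\subset B_1$. Exchanging the roles of $q_*$ and $-q^*$ if necessary, we may assume that $v:=(q_*-m_k)/O_k$ is at least $1/2$ on half of $B'$. Since $v$ is continuous in $B'$, there is $\chi\in C_c^\infty(B')$ with $0\le\chi\le v$ in $B'$ and $\int\chi\ge c\sigma^n$.

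We have $v\ge0$ for $|y|<1$. For $4^{i-1}\le|y|<4^i$ with $i\ge1$, the nesting of the intervals gives
\[
v\ge1-(1-\eta)^{-i}\ge-\eta\,i\,2^i\ge-4\eta|y| .
\]
Let $h$ be smooth and nonincreasing, with $h=1$ on $[0,1/4]$ and $h(t)=-2t$ for $t\ge1/2$. Define
\[
\zeta(x):=\chi(x)+4\eta\big(h(|y|)-y\cdot z\big).
\]
Then $\zeta\le v$ where $|y|\ge1/2$. Where $|y|<1/2$, the function $\chi$ vanishes, and \eqref{Aker} and \eqref{Abd} give
\[
\cA\zeta\le(C\eta-c)\,\sigma^{-1-s}<0,
\]
once $\eta=\eta(n,s,\lambda)$ is small. If in addition $x\in\Sp$, then $x\cdot y\ge0$ and $x\cdot z\ge1/2$, so that
\[
\partial_\nu\zeta\le-2\eta/\sigma<-M/O_k .
\]
Suppose that $\tau:=\min(v-\zeta)$ is negative. Then $m_k+O_k(\zeta+\tau)$ touches $q_*$ from below at a point with $|y|<1/2$, and this contradicts \eqref{alt}. So $v\ge\zeta$. Since $y\cdot z\le0$ in $\overline{B_1}$, we get $v\ge4\eta$ for $|y|<1/4$. We can thus take $m_{k+1}:=m_k+\eta O_k$.
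\end{proof}

For $\phi\in V_k$ let $N\phi:=\partial_\nu\cH\phi|_\Sp$. Splitting $\cH\phi$ into homogeneous parts shows that $(N-k)V_k\subset V_{k-1}$. So $S:=(I+N)^{-1}$ is well defined on each $V_k$.

\begin{lemma}\label{res}
The operator $S$ extends to $C(\Sp)$ with norm $1$, and $\ker(I-2S)=X$.
\end{lemma}

\begin{proof}
Let $f\in V_k$ and $\phi=Sf$. By \eqref{mp}, $N\phi\ge0$ at a maximum point of $\phi$, and $N\phi\le0$ at a minimum point. Hence $\|\phi\|_{L^\infty}\le\|f\|_{L^\infty}$ and $\|N\phi\|_{L^\infty}\le2\|f\|_{L^\infty}$. Also $S1=1$.

By \eqref{Aker}, the pair $q_*=q^*=\cH\phi$ satisfies \eqref{alt} with $M=2\|f\|_{L^\infty}$. Thus $\|Sf\|_{C^\gamma}\le C\|f\|_{L^\infty}$, and $S$ extends to a compact operator. Lemma~\ref{fred} applies to $2S$, with $c_k=2/(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We argue by contradiction and normalize as in the proof of Theorem~\ref{T1}. We obtain $\mu_j\to\mu$ and $C^2$ sets $\Omega_j$ with
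\[
B_{1-\eps_j}\subset\Omega_j\subset B_{1+\eps_j},\qquad2\eps_j=\rho(\Omega_j)\to0^+,\qquad\osc_{\partial\Omega_j}(u_j/d^s)=o(\eps_j).
\]
The measure $\mu$ has a density between $\lambda$ and $1/\lambda$. By comparison,
\[
(1-\eps_j)^2-|x|^2\le u_j^{1/s}\le(1+\eps_j)^2-|x|^2\quad\text{in }\overline{\Omega_j}.
\]
So the functions $q_j$ in \eqref{qj} are bounded by $2$ in $\overline{\Omega_j}$, where they are continuous by (R3).

Let $g_j$ be the boundary value of $u_j^{1/s}/d$. Both spheres $\partial B_{1\pm\eps_j}$ touch $\partial\Omega_j$. Hence $g_j\ge2(1-\eps_j)$ at one point and $g_j\le2(1+\eps_j)$ at another. Along a subsequence, it follows that
\[
g_j=2+2\eps_j(c+o(1))\ \text{ uniformly on }\partial\Omega_j,\qquad|c|\le1 .
\]
By Lemma~\ref{cpt} we may assume that $q_j$ converges locally uniformly in $B_1$. For $x\in\overline{B_1}$, let $q_*(x)$ and $q^*(x)$ be the lower and upper limits of $q_j(x')$ as $j\to\infty$ and $\overline{\Omega_j}\ni x'\to x$. They agree in $B_1$.

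\medskip
\textbf{Step 1 -} We claim that, if $\zeta$ touches $q_*$ from below at $x_0$, then
\begin{equation}\label{visc}
\text{either}\quad\cA\zeta(x_0)\ge0,\qquad\text{or}\quad x_0\in\Sp\ \text{ and }\ \partial_\nu\zeta(x_0)\ge\zeta(x_0)-c .
\end{equation}
We also claim the reversed inequalities when $\zeta$ touches $q^*$ from above.

Subtracting a small multiple of $|x-x_0|^2$, we may assume that $x_0$ is the only contact point. Along a subsequence, $q_j-\zeta$ then attains its minimum $\tau_j\to0$ over $\overline{\Omega_j}$ at points $x_j\to x_0$. Let $\zeta_j:=\zeta+\tau_j$. We have $w+2\eps_j\zeta_j\le u_j^{1/s}$ in $\overline{\Omega_j}$, with equality at $x_j$. The convex set $U_{\eps_j\zeta_j}$ contains the origin and does not meet $\partial\Omega_j$, so it lies in $\Omega_j$. Hence $\Psi_j:=\Psi_{\eps_j\zeta_j}\le u_j$ in $\R^n$.

Suppose that $\cA\zeta(x_0)<0$ and that $j$ is large. If $x_j\in\Omega_j$, then $x_j\in U_{\eps_j\zeta_j}$. By Lemma~\ref{barrier}, $L_j(u_j-\Psi_j)\ge c_j>0$ in a small ball centered at $x_j$. Comparison with the torsion function of that ball gives $u_j(x_j)>\Psi_j(x_j)$, which is false.

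So $x_j\in\partial\Omega_j$ and $x_0\in\Sp$. Moreover $|x_j|^2=1+2\eps_j\zeta_j(x_j)$, and therefore
\[
g_j(x_j)\ge|\nabla(w+2\eps_j\zeta_j)(x_j)|=2+2\eps_j\big(\zeta(x_0)-\partial_\nu\zeta(x_0)+o(1)\big).
\]
This proves \eqref{visc}. The argument from above is the same, and there the inequality $u_j\le\Psi_j$ is immediate.

\medskip
\textbf{Step 2 -} By Step 1, Lemma~\ref{holder} applies with $M=3$. So $q:=q_*=q^*$ is continuous in $\overline{B_1}$. Let $\phi:=q|_\Sp$ and $f:=2\phi-c$. We claim that $\phi=Sf$.

Given $\delta>0$, choose a polynomial $\tilde f$ with $f-2\delta\le\tilde f\le f-\delta$ on $\Sp$, and set $\zeta:=\cH S\tilde f-\delta w/4$. Then $\cA\zeta<0$ in $\overline{B_1}$, and $\zeta+\partial_\nu\zeta=\tilde f+\delta/2<f$ on $\Sp$. Let $\tau:=\min(q-\zeta)$. By \eqref{visc}, this minimum is attained at a point of $\Sp$ where
\[
\zeta+\tau+\partial_\nu\zeta\ge2\phi-c=f .
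\]
Hence $\tau>0$, and $\phi\ge S\tilde f\ge Sf-2\delta$. The opposite bound is obtained in the same way, and the claim follows.

\medskip
\textbf{Step 3 -} Since $S1=1$, Step 2 gives $(I-2S)(\phi-c)=0$. By Lemma~\ref{res}, $\phi$ is affine. On $\partial\Omega_j$ we have $q_j=(|x|^2-1)/(2\eps_j)$, so the equality $q_*=q^*$ implies that $\Omega_j$ has profile $\phi$ at radius $1$. By Lemma~\ref{geo}(ii), $\rho(\Omega_j)=o(\eps_j)$, a contradiction.
\end{proof}

\section{On the failure of symmetry for large diameter}\label{S6}

Fix $R\in(0,1)$ and $r:=1-R$. By Proposition~\ref{spec}, $C(\Sp)=X\oplus Y$ with $Y:=\mathrm{ran}(I-P)$. Let $\Pi$ be the projection onto $X\simeq\R^n$ along $Y$. For $f\in C(\overline{B_1})$ set
\[
Wf(\theta):=r^{-1}\cG f(r\theta),\qquad Jf:=\Pi Wf\in\R^n .
\]
If a source $f$ is added to the equation, the linearized problem becomes $\phi=P\phi+Wf$. It is solvable exactly when $Jf=0$. Note that $J$ vanishes on even functions, because $P$ and $\cG$ commute with $x\mapsto-x$.

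Let $e:=(e_1-e_2)/\sqrt2$, and denote by $x'$ the projection of $x$ onto $e^\perp$. In our construction, a distant ball in the direction $e$ will act as a source that depends only on $x'$. For the fractional Laplacian, such a source has $Jf\in e^\perp$ by symmetry. The next lemma shows that this is exceptional.

\begin{lemma}\label{span}
For a dense set of $a_0\in\cK$, the $n$ vectors
\begin{equation}\label{vec}
J\big((x_1+x_2)^3\big),\quad J(x_1+x_2),\quad Jx_3,\ \dots,\ Jx_n
\end{equation}
are linearly independent.
\end{lemma}

\begin{proof}
If $\phi\in V_3$ is odd, then $\cH\phi=h_3+h_1$ with $h_i$ homogeneous of degree $i$. Since $\cA h_1=0$, also $\cA h_3=0$. So $Ph_3=r^2h_3$ and $h_3\in Y$. Thus $\Pi\phi=\nabla\cH\phi(0)$. For an odd polynomial $f$ of degree at most $3$, it follows that
\begin{equation}\label{Jalg}
Jf=\frac{1-r^2}{r}\,\nabla\cH\big[p(r\,\cdot)\big](0),\qquad\text{where }\cA(wp)=f .
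\end{equation}
By Lemma~\ref{dirichlet}, the right-hand side makes sense for every even probability measure. It is computed by inverting matrices whose entries are linear and weakly continuous in $\mu$. Hence the determinant $\Delta(\mu)$ of the vectors \eqref{vec}, defined through \eqref{Jalg}, is weakly continuous in $\mu$ and rational along segments.

We evaluate it at $\mu=(\delta_{e_1}+\delta_{-e_1})/2$. In this case $\cH\phi$ is the linear interpolation of $\phi$ along the chords parallel to $e_1$. So \eqref{Jalg} becomes
\[
Jf=(1-r^2)\big(r^{-1}p(re_1),\,\partial_2p(re_1),\,\dots,\,\partial_np(re_1)\big).
\]
The polynomial $p$ is found from \eqref{low}, with $t=x_1$ and $b^2=1-x_2^2-\dots-x_n^2$. For $f=(x_1+x_2)^3$ it is
\[
p=\frac{3(x_1^2+sb^2)}{(1+s)(1+2s)}\Big(\frac{x_1}{3+2s}+x_2\Big)+\frac{3x_1x_2^2}{1+2s}+x_2^3 .
\]
For $f=x_1$ it is $x_1/(1+2s)$, and for $f=x_i$ with $i\ge2$ it is $x_i$. Therefore the vectors \eqref{vec} are positive multiples of
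\[
\frac{e_1}{3+2s}+e_2,\qquad\frac{e_1}{1+2s}+e_2,\qquad e_3,\ \dots,\ e_n,
\]
and $\Delta\ne0$ at this measure. By continuity, $\Delta(a_1)\ne0$ for some $a_1\in\cK$. For any $a\in\cK$, the rational function $t\mapsto\Delta((1-t)a+ta_1)$ then has finitely many zeros. So it is nonzero for all small $t>0$.
\end{proof}

We fix such an $a_0$. The operators $P$, $W$, $\Pi$, $J$ refer to it from now on. For $\chi\in C_c^\infty(e^\perp)$ and $\xi=(z,\ell)\in e^\perp\times(0,\infty)$, put
\[
f_\xi(x):=\frac{\kappa_s}{s}\,\ell^{-n-2s}\int_{B_1}\psi(y)\,\chi\Big(z-\frac{x'+y'}{\ell}\Big)\,dy .
\]

\begin{lemma}\label{deg}
There are $\chi\in C_c^\infty(e^\perp)$ and $z_0\in(0,1)$ with the following property. On $Q:=\{|z|<z_0\}\times(1/2,2)$, the map $\xi\mapsto Jf_\xi$ does not vanish on $\partial Q$ and has Brouwer degree $\pm1$ with respect to $0$.
\end{lemma}

\begin{proof}
By the Riesz representation theorem, there is a continuous map $m:e^\perp\to\R^n$, supported in $\{|v|\le2\}$, such that
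\[
J\Big(\int_{B_1}\psi(y)\,g(x'+y')\,dy\Big)=\int_{e^\perp}g(v)\,m(v)\,dv\quad\text{for all }g\in C(e^\perp).
\]
It is odd, because $J$ vanishes on even functions. The convolution on the left is a bijection on polynomials in $x'$, and it multiplies linear functions by a positive constant. By Lemma~\ref{span}, after a linear change of coordinates in the target we can write $m=(m',m_n)\in e^\perp\times\R$, where
\[
\int(z\cdot v)\,m(v)\,dv=(z,0)\ \text{ for all }z\in e^\perp,\qquad m_n\not\equiv0 .
\]

The Fourier transform of $m_n$ is entire, is not identically zero, and tends to zero at infinity. So it is not a polynomial, and $m_n$ has nonzero moments of infinitely many orders. Choose homogeneous polynomials $g_1$, $g_2$ of degrees $k_1<k_2$ with $\int g_i(-v)m_n(v)\,dv=1$. Let
\[
\chi(v):=-\tfrac12|v|^2+\tau\big(g_1(v)-g_2(v)\big)\quad\text{for }|v|\le5 .
\]
Up to a positive factor, $Jf_\xi$ equals
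\[
\int\chi(z-v/\ell)\,m(v)\,dv=(z/\ell,0)+\tau\,\Gamma(z,\ell),
\]
where $\Gamma$ is continuous and independent of $\tau$, and $\Gamma_n(0,\ell)=\ell^{-k_1}-\ell^{-k_2}$.

Choose $z_0$ so that $\Gamma_n(z,1/2)<0<\Gamma_n(z,2)$ for $|z|\le z_0$. Then choose $\tau>0$ so small that $(z/\ell+\tau\Gamma')\cdot z>0$ for $|z|=z_0$ and $1/2\le\ell\le2$. The linear homotopy to the map $(z,\ell-1)$ has no zeros on $\partial Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
For large $D$ set
\[
\eta:=D^{-(1+\alpha)/2},\qquad\eps:=\eta\,D^{-n-2s}.
\]
Let $\chi_D$ be the smooth even function on $\Sp$ that equals $\chi(D\theta')$ when $\theta\cdot e\ge0$. Define
\[
\mathcal U_D:=\big\{a\in\cK:\ \|a-a_0-\eta\chi_D\|_{C^\alpha}<1/D\big\}.
\]
This set is open. It contains the normalization of $a_0+\eta\chi_D$, since $\int_\Sp\eta\chi_D=o(1/D)$. Moreover $\|\eta\chi_D\|_{C^\alpha}\le C\eta D^\alpha\to0$, so the elements of $\mathcal U_D$ tend to $a_0$ as $D\to\infty$. By Lemma~\ref{span}, it is enough to construct $G$ for every $a\in\mathcal U_D$, when $D$ is large.

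\medskip
\textbf{Step 1 - The interaction of the two components.} The operator $I-P$ is an isomorphism of $Y$. Fix
\[
M>\max_{\xi\in\overline Q}\big\|(I-P)|_Y^{-1}(I-\Pi)Wf_\xi\big\|_{L^\infty},\qquad\mathcal O:=\{\phi\in Y:\|\phi\|_{L^\infty}<M\}\times Q .
\]
For $(\phi,\xi)\in\overline{\mathcal O}$, with $\xi=(z,\ell)$, let
\[
\Omega^1:=E(1+\eps\phi),\qquad Z:=\ell\,(De+z),\qquad\Omega:=\Omega^1\cup(Z-\Omega^1),
\]
and let $u$ be the torsion function of $\Omega$ for $a\in\mathcal U_D$. All the estimates below are uniform in $a$, $\phi$ and $\xi$.

By uniqueness, $u(Z-x)=u(x)$. Hence $u^1:=u\mathbf 1_{B_2}$ solves $Lu^1=1+F$ in $\Omega^1$, where
\[
F(x):=2\kappa_s\int_{B_2}u^1(y)\,\frac{a(\hat h)}{|h|^{n+2s}}\,dy,\qquad h:=Z-x-y .
\]
By comparison, $\|u^1\|_{L^\infty}\le C(1+D^{-n-2s}\|u^1\|_{L^\infty})$. So $u^1$ is uniformly bounded, $F\to0$, and $u^1\to\psi$ uniformly as $D\to\infty$.

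For $x,y\in B_2$ we have $|h|=\ell D+O(1)$ and $D\hat h'=z-(x'+y')/\ell+O(1/D)$. Therefore
\[
\frac{a(\hat h)}{|h|^{n+2s}}=(\ell D)^{-n-2s}\Big[a_0(e)+\eta\,\chi\Big(z-\frac{x'+y'}{\ell}\Big)+O(1/D)\Big],
\]
where the error is measured in $C^\alpha$ with respect to $x$. Note that $1/D=o(\eta)$. The first term contributes to $F$ a constant $c_D\to0$. Thus $\tilde u:=u^1/(1+c_D)$ satisfies
\begin{equation}\label{tu}
L\tilde u=1+2s\eps\tilde f\ \text{ in }\Omega^1,\qquad\|\tilde f-f_\xi\|_{C^\alpha(B_2)}\to0 .
\end{equation}

\medskip
\textbf{Step 2 - A fixed point formulation.} By \eqref{tu} and Lemma~\ref{cpt}, $\tilde u$ is uniformly close to $\psi$ in $\R^n$, and $\|\tilde u-\psi\|_{C^{1,\beta}(B_{(1+r)/2})}\le C\eps$. Hence
\[
G^1:=\{\tilde u>(1-r^2)^s\}=E(r+\eps\varphi),\qquad\|\varphi\|_{C^1(\Sp)}\le C .
\]
By Lemma~\ref{geo}(iii) we can write
\[
G^1+B_R=E\big(1+\eps\,\cT(\phi,\xi)\big),
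\]
where $\cT(\phi,\xi)$ is bounded in the Lipschitz norm, independently of $D$.

For fixed $D$ and $a$, the map $\cT:\overline{\mathcal O}\to C(\Sp)$ is continuous. Indeed, when $(\phi,\xi)$ varies slightly, the new set lies between the two sets obtained by dilating each component of $\Omega$ about its center by factors $1\pm o(1)$. The torsion functions of these sets converge to $u$ in $H^s$, as one sees by dilating the two pieces of $u$ and comparing energies. By (R2) the convergence also holds in $C^1(\overline{B_{(1+r)/2}})$, and Lemma~\ref{geo}(iii) gives the claim. So $\cT$ is a compact map.

Suppose that $\cT(\phi,\xi)=\phi$. Then $G:=G^1\cup(Z-G^1)$ has $C^1$ boundary, $G+B_R=\Omega$, and $u$ is constant on $\partial G$. It therefore remains to solve this equation.

\medskip
\textbf{Step 3 - The limit map.} Let $D_j\to\infty$, $a_j\in\mathcal U_{D_j}$ and $(\phi_j,\xi_j)\to(\phi,\xi)$ in $\overline{\mathcal O}$. By \eqref{tu} and Proposition~\ref{lin}, the sets $G^1_j$ have profile $P\phi+Wf_\xi$ at radius $r$. Lemma~\ref{geo}(i) then gives
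\begin{equation}\label{limT}
\cT_j(\phi_j,\xi_j)\to\cT_\infty(\phi,\xi):=P\phi+Wf_\xi\quad\text{in }C(\Sp).
\end{equation}

\medskip
\textbf{Step 4 - The degree.} We identify $Y\times\R^n$ with $Y\oplus X=C(\Sp)$. For $t\in[0,1]$, the map
\[
\Phi_t(\phi,\xi):=\phi-t\,\cT(\phi,\xi)-(1-t)\,\cT_\infty(\phi,\xi)
\]
is then a compact perturbation of the identity. The two components of $\Phi_0$ are
\[
(I-P)\phi-(I-\Pi)Wf_\xi\in Y\qquad\text{and}\qquad-Jf_\xi\in X .
\]
By Lemma~\ref{deg} and the choice of $M$, the map $\Phi_0$ has no zeros on $\partial\mathcal O$. This remains true when $(I-\Pi)Wf_\xi$ is multiplied by any factor in $[0,1]$. By the product formula, the Leray--Schauder degree of $\Phi_0$ in $\mathcal O$ is $\pm1$.

We claim that, for large $D$ and all $a\in\mathcal U_D$, no $\Phi_t$ vanishes on $\partial\mathcal O$. Otherwise there are $D_j\to\infty$, $a_j$, $t_j$ and zeros $(\phi_j,\xi_j)\in\partial\mathcal O$. The values of $\cT_j$ and $\cT_\infty$ lie in a fixed compact convex subset of $C(\Sp)$, and hence so do the $\phi_j$. A subsequence converges to a point of $\partial\mathcal O$, which is a zero of $\Phi_0$ by \eqref{limT}. This is impossible.

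Therefore $\Phi_1$ has degree $\pm1$, and it has a zero in $\mathcal O$.
\end{proof}

\section{A generalization and some open questions}\label{S7}

Up to normalization, the class \eqref{L}--\eqref{ell} is invariant under linear changes of variables. So Theorem~\ref{T1} remains true if the Euclidean norm is replaced everywhere by the norm of any centered ellipsoid, with constants that depend on the ellipsoid. This gives information also for the fractional Laplacian. If $\mathcal E$ is a centered ellipsoid, $G$ lies between two sufficiently close dilates of $\mathcal E$, and the fractional torsion function of $G+\mathcal E$ is constant on $\partial G$, then $G$ is homothetic to $\mathcal E$.

Three questions are left open. The first is whether balls are the only connected, or at least the only convex, solutions of \eqref{par} or \eqref{ser} for every stable operator. The second is whether Theorem~\ref{T4} has an analogue for \eqref{ser}. The third is whether the symmetry statement contained in Theorem~\ref{T3} holds with no bound on the diameter when $a-\bar a$ is small in $C^1$. Our construction requires $\alpha<1$.

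\appendix
\section{Geometric remarks}\label{SA}

\begin{lemma}\label{geo}
Let $\eps_j\to0^+$ and let $A_j$ have profile $\phi$ at radius $r_j$, with $r_j\to r\in(0,1]$.
\begin{itemize}
\item[(i)] If $r<1$, then $A_j+B_{1-r_j}$ has profile $\phi$ at radius $1$.
\item[(ii)] If $\phi$ is affine, then $\rho(A_j)=o(\eps_j)$.
\end{itemize}
Moreover, for fixed $r,R>0$:
\begin{itemize}
\item[(iii)] If $h:\Sp\to[r/2,2r]$ is continuous, then $E(h)+B_R=E(\tilde h)$ for some function $\tilde h$. The map $h\mapsto\tilde h$ is Lipschitz in the uniform norm, and $\mathrm{Lip}(\tilde h)\le C\,\mathrm{Lip}(h)$, with $C=C(r,R)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The inner inclusion follows by adding radial vectors. For the outer one, let $R_j:=1-r_j$, $x\in A_j$ and $|y-x|<R_j$. We may assume that $|y|\ge1-C\eps_j$. Then $|x|\ge r_j-C\eps_j$ and $|y|-|x|\ge R_j-C\eps_j$. The identity
\[
|y-x|^2=(|y|-|x|)^2+|x|\,|y|\,|\hat x-\hat y|^2
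\]
gives $|\hat x-\hat y|\le C\sqrt{\eps_j}$. Since $\phi$ is uniformly continuous, $|y|<|x|+R_j\le1+\eps_j(\phi(\hat y)+o(1))$.

(ii) If $\phi(\theta)=c+v\cdot\theta$, then $A_j$ lies between two balls with center $\eps_jv$ and radii $r_j+c\eps_j\pm o(\eps_j)$.

(iii) The set $E(h)+B_R$ is open, bounded and star-shaped with respect to the origin, so it has the form $E(\tilde h)$. If $h_1\le(1+\tau)h_2$ with $\tau\ge0$, then $E(h_1)+B_R\subset(1+\tau)\big(E(h_2)+B_R\big)$. This proves the Lipschitz dependence on $h$. The construction commutes with rotations, so the last claim follows by comparing $h$ with its composition with a rotation.
\end{proof}

\end{document}
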